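\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\br}[1]{\xrightarrow{\,#1\,}}
\newcommand{\inte}{\operatorname{int}}

\newcounter{thmcounter}
\addtocounter{thmcounter}{-1}
\newcounter{other}
\newtheorem{theorem}[thmcounter]{Theorem}
\newtheorem{lemma}[other]{Lemma}
\newtheorem{corollary}[other]{Corollary}
\newtheorem{proposition}[other]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[other]{Definition}
\newtheorem{example}[other]{Example}
\newtheorem{remark}[other]{Remark}

\title{Rounding of terraces,\\ and the limit shape of the orthant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
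In the orthant model each site of $\Z^d$ points to its $d$ upper neighbours with probability $p$, and to its $d$ lower neighbours otherwise. Above a critical value $p_c'(d)$, the surface bounding the forward cluster is asymptotic to a convex cone, whose cross-section is a simplex when $p=1$. We prove that this cross-section has no vertex, for every $d\ge3$ and every $p\in(p_c'(d),1)$. In three dimensions it is therefore bounded by a continuously differentiable curve. We also identify the cone to leading order as $p\uparrow1$, and obtain Tracy--Widom fluctuations for $d=3$ in a joint limit.
\end{abstract}

\noindent{\bf Keywords:} percolation, random environment, orthant model, terraces, limit shape, differentiability.

\medskip
\noindent{\bf MSC2020:} 60K35, 82B43

\tableofcontents

\section{Introduction}
This paper concerns the set of sites that can be reached from the origin in two random directed subgraphs of $\Z^d$, the \emph{orthant model} and the \emph{half-orthant model} (Examples \ref{exa:o} and \ref{exa:h}). Holmes and Salisbury \cite{DRE,phase} introduced these models and showed that they have a phase transition. In \cite{terraces} they described the transition as percolation of surfaces called \emph{terraces}, and proved that its location increases strictly with $d$. For large $p$ the terrace bounding the forward cluster has a deterministic conical limit \cite{shape}. Beekenkamp \cite{Bk} proved the same for all $p$ above the threshold $p_c'(d)$ at which the cluster becomes confined to a pointed cone.

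For $d=2$ a single angle describes the limit. For $d\ge3$ it has a non-trivial cross-section, about which little is known beyond convexity and symmetry. Simulations in \cite{shape} indicate that the triangle seen at $p=1$, $d=3$ becomes rounded as $p$ decreases. Our main result, Theorem \ref{thm:main}, is that all corners disappear as soon as $p<1$, and that none forms anywhere in the range of the shape theorem.

\subsection{Notation and Results}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, let $o$ be the origin, and put $\1=\sum_ie_i$. We write $x\le y$ for the coordinatewise order. Set $\mc E_+=\{e_1,\dots,e_d\}$, $\mc E_-=-\mc E_+$ and $\mc E=\mc E_+\cup\mc E_-$.

Place each site of $\Z^d$ independently in $\Omega_1$ with probability $p$, and in $\Omega_0$ with probability $q=1-p$. Draw an arrow from $x$ to $x+e$ for every $e\in\mc G_x$, where $\mc G_x$ is chosen in one of the following two ways.

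\begin{example}[Orthant model]\label{exa:o}
$\mc G_x=\mc E_+$ on $\Omega_1$, and $\mc G_x=\mc E_-$ on $\Omega_0$.
\end{example}
\begin{example}[Half-orthant model]\label{exa:h}
$\mc G_x=\mc E_+$ on $\Omega_1$, and $\mc G_x=\mc E$ on $\Omega_0$.
\end{example}

A \emph{path} is a finite sequence of sites that follows arrows. We write $x\to y$ if there is a path from $x$ to $y$, and $\mc C_x=\{y:x\to y\}$. By \cite{phase}, the clusters $\mc C_o$ of the two models a.s.\ have the same lowest point on every line parallel to an axis. They are thus bounded by the same terrace, and our results apply to both. \emph{From now on, paths and clusters are those of the half-orthant model.}

Call $t(x)=x\cdot\1$ the \emph{level} of $x$. Put $K_\eta=\{x\in\R^d:t(x)\ge\eta\|x\|_1\}$ and $O_R=[-R,R]^d$. For $\eta\in(0,1)$, $K_\eta$ is a convex cone containing $[0,\infty)^d$. The threshold $p_c'(d)<1$ is the infimum of the $p$ for which, for some $\eta>0$, $\mc C_o$ a.s.\ lies in a translate of $K_\eta$. We use the following known result.

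\begin{theorem}[\cite{shape,Bk}]\label{thm:known}
Let $d\ge2$ and $p\in(p_c'(d),1)$.
\begin{enumerate}[\normalfont(I)]
\item There are $\eta\in(0,1)$ and $c>0$ such that $\P(\mc C_o\not\subset K_\eta-r\1)\le e^{-cr}$ for all large integers $r$.
\item There is a closed convex cone $C=C_p$, with $[0,\infty)^d\subset C\subset K_\eta$, such that for all $\epsilon,R>0$, a.s.\ for all large $N$,
\[
O_R\cap\tfrac1N\mc C_o\subset C+O_\epsilon\qquad\text{and}\qquad O_R\cap C\subset\tfrac1N\mc C_o+O_\epsilon .
\]
\end{enumerate}
\end{theorem}

The \emph{limit shape} is the $(d-1)$-dimensional convex body $\chi=C\cap\{t=1\}$. A point $v\in\chi$ is a \emph{vertex} if its normal cone has full dimension. Equivalently, the linear functionals on $\R^d$ that are non-negative on $C$ and vanish at $v$ span a space of dimension $d-1$. When $d=3$, a vertex is a point with more than one supporting line.

\begin{theorem}\label{thm:main}
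Let $d\ge3$ and $p\in(p_c'(d),1)$. Then $\chi$ has no vertex. In particular, if $d=3$ then the boundary of $\chi$ is a $C^1$ curve, and $\partial C\setminus\{o\}$ is a $C^1$ surface.
\end{theorem}

The statement fails for $d=2$ and for $p=1$. The normal cones at the extreme points of a convex body cover all directions, and by Theorem \ref{thm:main} each of them has measure zero. This gives the following.

\begin{corollary}
For $d\ge3$ and $p\in(p_c'(d),1)$, the shape $\chi$ has uncountably many extreme points. In particular it is not a polytope.
\end{corollary}

Our second result describes how the faces of the orthant bend outwards when $q$ is small. Put $m=d-1$. Let $\mc L(a)$ be the length of the longest chain, for the order $\le$, in a Poisson process of intensity $a$ on $[0,1]^m$. Bollob\'as and Winkler \cite{BW} proved that $a^{-1/m}\mc L(a)$ converges in probability to a constant $c_m\in(0,\infty)$, and it is classical that $c_2=2$. For $x\in\Z^m$ and $u\in(0,\infty)^m$ define
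\[
D(x)=\sup\{k:(x,-k)\in\mc C_o\},\qquad \zeta_p(u)=\sup\{z:(u,-z)\in C_p\}.
\]

\begin{theorem}\label{thm:high}
Let $d\ge3$ and $u\in(0,\infty)^m$.
\begin{enumerate}[\normalfont(I)]
\item As $p\uparrow1$, $\zeta_p(u)\sim c_m\,(q\,u_1\cdots u_m)^{1/m}$.
\item Let $d=3$, $x=\lfloor nu\rfloor$ and $a=qx_1x_2$. If $nq^{1/2}\to\infty$ and $nq^{4/5}\to0$, then $a^{-1/6}(D(x)-2\sqrt a)$ converges in law to the GUE Tracy--Widom distribution.
\end{enumerate}
\end{theorem}

Differentiability of limit shapes is a long-standing problem for lattice growth models; see \cite{ADH}. For planar first-passage percolation, Auffinger and Damron \cite{AD} proved it at the edge of the percolation cone. A recent preprint of OpenAI \cite{OAI} proves it in all directions for Gamma weights, and Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} adapted that argument to the planar corner growth model.

The overall plan of our proof is that of \cite{OAI}. One first shows, by independent parallel trials, that a narrow tube rarely contains a path that beats a supporting functional. One then converts such local estimates into a drift along every long path, using Kesten's block counting \cite{Kesten} and the BK inequality \cite{BK}. Our Proposition \ref{prop:gain} and the proof of Theorem \ref{thm:main} are versions of these two steps.

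The step between them has to be done differently. Here there is no additive passage time and there are no weights to rescale. A loss of one unit is a displacement in space, which puts the rest of the path in a different environment. We replace the change of measure and the nested grids of \cite{OAI} by a single \emph{waiting} argument (Lemma \ref{lem:wait}). It controls gains made anywhere along a tube, shows that the relevant length scale is finite, and works in every dimension.

Theorem \ref{thm:high} is softer. It is a comparison with the layered model of Rajesh and Dhar \cite{RD}, in the Poisson form described by Ferrari and Pr\"ahofer \cite{FP}.

Section \ref{sec:bridges} sets up coordinates and the basic path events. Theorem \ref{thm:main} is proved in Section \ref{sec:round}, and Theorem \ref{thm:high} in Section \ref{sec:high}.

\begin{remark}
One expects $\chi$ to be differentiable and strictly convex in every dimension, and we do not prove this. For $d\ge4$, Theorem \ref{thm:main} does not exclude normal cones of dimension between $2$ and $d-2$. We do not exclude flat pieces in any dimension. Theorem \ref{thm:high}(II) says nothing about fluctuations at fixed $p$.
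\end{remark}

\section{Bridges}\label{sec:bridges}
Fix $d\ge3$ and $p\in(p_c'(d),1)$. Steps in $\mc E_+$ are allowed from every site, and we call a path \emph{free} if it uses only such steps. There is a free path from $x$ to $y$ whenever $x\le y$. Theorem \ref{thm:known}(II) has two consequences:
\begin{gather}
\text{a.s., if $x_k\in\mc C_o$, $N_k\to\infty$ and $x_k/N_k\to b$, then $b\in C$;}\label{eq:upper}\\
\text{if $b_r\in\Z^d$ and $b_r/r\to b\in\inte C$, then $\P(o\to b_r)\to1$.}\label{eq:lower}
\end{gather}
The first is immediate. For the second, choose $\epsilon>0$ with $b-2\epsilon\1\in C$. For large $r$ some site of $\mc C_o$ lies in $r(b-2\epsilon\1+O_\epsilon)$, and a free path leads from that site to $b_r$.

\subsection{Coordinates at a vertex}
Until the end of Section \ref{sec:round} we assume, for a contradiction, that $v$ is a vertex of $\chi$.

\begin{lemma}\label{lem:coord}
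There are linearly independent linear functionals $\ell_1,\dots,\ell_{d-1}$ on $\R^d$ such that, with $[x]=\max_i|\ell_i(x)|$:
\begin{enumerate}[\normalfont(i)]
\item each $\ell_i$ is non-negative on $C$, and has $\ell_i(v)=0$ and $\ell_i(\1)=1$;
\item for each $i$ and $\epsilon>0$ there is a $b\in\inte C$ with $[b]=1$ and $\ell_i(b)<\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the closure of the image of $C$ in $\R^d/\R v$, and let $T^*$ be its dual cone. Since $v$ is a vertex, $T^*$ has non-empty interior. Since $T$ has non-empty interior, $T^*$ has a compact convex base. This base has dimension $d-2\ge1$, so it is the convex hull of its relative boundary. Hence $\partial T^*$ contains a basis $\ell_1,\dots,\ell_{d-1}$. Each $\ell_i$ is positive at $\1\in\inte C$, so rescaling gives (i).

A functional that is positive on $T\setminus\{0\}$ is interior to $T^*$, by compactness. So $\ell_i$ vanishes at some non-zero point of $T$. Approximating that point by images of interior points of $C$, and normalising, gives (ii).
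\end{proof}

Part (ii) says that one can move sideways at almost no cost in $\ell_i$. This is the only place where $d\ge3$ is used.

The numbers $\ell_i(e_1),\dots,\ell_i(e_d)$ are non-negative and sum to $1$. Therefore $\ell_i$ is monotone for $\le$, and $[x]\le\|x\|_\infty$. Since $t,\ell_1,\dots,\ell_{d-1}$ are coordinates on $\R^d$, there is an integer $\kappa$ with
\begin{equation}\label{eq:kappa}
\|x-t(x)v\|_\infty\le\kappa[x],\qquad x\in\R^d .
\end{equation}
Any point of $\R^d$ with integer level is within $\ell^\infty$-distance $1$ of a lattice site of the same level: round each coordinate up or down. For $m\ge0$ we fix $v_m\in\Z^d$, with $v_0=o$, such that
\[
t(v_m)=m,\qquad\|v_m-mv\|_\infty\le1,\qquad\text{and so}\quad[v_m]\le1.
\]
(In Sections \ref{sec:bridges} and \ref{sec:round}, $m$ is a running index.)

\subsection{Facts about bridges}
\begin{definition}[Bridge]
A path $x_0,\dots,x_k$ is a \emph{bridge} if $t(x_0)\le t(x_j)<t(x_k)$ for all $j<k$. Its \emph{width} is $\max_j[x_j-x_0]$. We write $x\br{w}y$ for the event that there is a bridge from $x$ to $y$ of width at most $w$.
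\end{definition}

The following are clear from the definition.
\begin{itemize}
\item The event $x\br wy$ depends only on the sites $z$ with $t(x)\le t(z)<t(y)$ and $[z-x]\le w$.
\item A concatenation of bridges is a bridge, whose width is at most the sum of their widths.
\item A free path from $x$ to $y$ is a bridge of width $[y-x]$.
\end{itemize}

Call a site $z$ \emph{$r$-tame} if $\mc C_z\subset z-r\1+K_\eta$. A path from an $r$-tame site $z$ never goes below level $t(z)-dr$. By Theorem \ref{thm:known}(I), a given site fails to be $r$-tame with probability at most $e^{-cr}$ when $r$ is large.

\begin{lemma}\label{lem:inside}
If $b_r\in\Z^d$ and $b_r/r\to b\in\inte C$, then $\P\big(o\br{t(b_r)/\eta}b_r\big)\to1$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $b-2\delta\1\in\inte C$, and put $s=\lfloor\delta r\rfloor$. With probability tending to $1$, all of the following hold:
\begin{itemize}
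\item there is a path from $s\1$ to $b_r-s\1$, by \eqref{eq:lower};
\item the site $s\1$ is $s$-tame;
\item each of the $O(r^{d-1})$ sites of $K_\eta$ at level $t(b_r)$ is $(s-1)$-tame.
\end{itemize}
The path then lies in $K_\eta$. It cannot visit level $t(b_r)$, because it ends $ds$ levels lower. Adding free paths at both ends gives a bridge from $o$ to $b_r$ inside $K_\eta$. Every site $z$ of this bridge has $[z]\le\|z\|_1\le t(b_r)/\eta$.
\end{proof}

\section{Rounding}\label{sec:round}
In this section we prove Theorem \ref{thm:main}. Put $\ell=\ell_1+\dots+\ell_{d-1}$. We will show that $\ell$ grows linearly along every long path, which is incompatible with $\ell(v)=0$.

We first fix five positive integers, depending only on $d$, $p$ and the coordinates above. Since $\ell_1(v)=0$ and $t(v)=1$, the functional $\ell_1$ is not a multiple of $t$. So there are $e,e'\in\mc E_+$ with $\ell_1(e')>\ell_1(e)$. Choose, in this order,
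\begin{equation}\label{eq:const}
\begin{gathered}
A=4d\kappa+3,\qquad L\ \text{ with }\ L\,\ell_1(e'-e)\ge2A+3,\qquad B\ \text{ with }\ e^{-cB}<q^L,\\
G=2A+2B+6,\qquad M=\max\{L,\,4dG+4\}.
\end{gathered}
\end{equation}
Two further integers, a width $r\ge4$ and a length $n\ge1$, will be chosen below.

\begin{definition}[Leg]
A \emph{leg} is a path $x_0,\dots,x_k$ that is stopped at the first $k$ for which
\[
t(x_k)=n\big(\lfloor t(x_0)/n\rfloor+1\big)\qquad\text{or}\qquad[x_k-x_0]\ge Mr/2 .
\]
Each leg has a type and a \emph{quota}:
\begin{itemize}
\item it is \emph{wide}, with quota $(dG+2)r$, if $[x_k-x_0]\ge Mr/2$;
\item it is \emph{full}, with quota $r$, if it is not wide and $t(x_0)\in n\Z$;
\item it is \emph{partial}, with quota $-dGr$, otherwise.
\end{itemize}
A leg is \emph{bad} if $\ell(x_k-x_0)$ is less than its quota.
\end{definition}

Every site of a leg satisfies $[x_j-x_0]\le Mr/2+1$. Let
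\[
Q=\{z\in\Z^d:0\le t(z)<n,\ [z]\le Mr+1\}.
\]
We prove the following in Section \ref{sec:bad}.

\begin{proposition}\label{prop:bad}
For every $\epsilon>0$ there are $r\ge4$ and $n\ge1$ such that
\[
\P(\text{some bad leg starts in }Q)\le\epsilon .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Proposition \ref{prop:bad})]
Put $\theta=1/(4dM)$. Choose $\epsilon$ with $8\cdot3^{d-1}\epsilon^\theta\le\frac12$, and take $r,n$ from the proposition. Divide $\Z^d$ into \emph{cells}, according to the value of the index
\[
\big(\lfloor t/n\rfloor,\lfloor\ell_1/(Mr)\rfloor,\dots,\lfloor\ell_{d-1}/(Mr)\rfloor\big).
\]
Each cell is contained in $z+Q$ for some $z\in\Z^d$ with $t(z)\in n\Z$. Translation by such a $z$ preserves legs and their types. So for each cell, the probability that a bad leg starts in it is at most $\epsilon$.

Consider a self-avoiding path from $o$ to a site $x$ with $t(x)\ge n$. It splits uniquely into some number $k$ of legs, followed by a remainder on which the stopping rule is not met. Along a leg the first entry of the index rises by at most $1$, and each other entry changes by at most $1$. Along the remainder the first entry does not rise. Hence
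\begin{equation}\label{eq:tk}
t(x)\le(k+1)n,
\end{equation}
and the $k$th leg ends at a non-negative level. There are $\binom{2k}k\le4^k$ sequences of $k$ integers that are each at most $1$ and have a non-negative sum. So there are at most $(4\cdot3^{d-1})^k$ possibilities for the sequence of cells in which the legs start.

The event that a bad leg starts in a given cell is increasing in $\Omega_0$, and is witnessed by finitely many sites. Different legs of a self-avoiding path use arrows out of disjoint sets of sites. By the BK inequality \cite{BK}, the probability that some such path has $k$ legs, at least $\theta k$ of them bad, is at most
\[
(4\cdot3^{d-1})^k\,2^k\epsilon^{\theta k}\le2^{-k}.
\]
By Borel--Cantelli and \eqref{eq:tk}, a.s.\ fewer than $\theta k$ legs are bad whenever $t(x)$ is large enough.

A partial leg is always immediately preceded by a wide one, so the quotas of the $k$ legs sum to at least $kr$. The increment of $\ell$ along any leg, or along the remainder, is at least $-dMr$. No quota exceeds $dMr$. Therefore, a.s.\ for all $x\in\mc C_o$ with $t(x)$ large,
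\[
\ell(x)\ge kr-2dMr\,\theta k-dMr\ge\frac r2\Big(\frac{t(x)}n-1\Big)-dMr .
\]
By Theorem \ref{thm:known}(II) there are $x_N\in\mc C_o$ with $x_N/N\to v$. It follows that $\ell(v)\ge r/(2n)>0$, a contradiction. Thus $\chi$ has no vertex.

A planar convex body with a unique supporting line at every boundary point has a $C^1$ boundary. This gives the statements for $d=3$.
\end{proof}

\subsection{Searching for a gain}
We think of a decrease in some $\ell_i$ as a gain, since it takes the path out of the cone. For $w\ge1$ let
\[
g_r(w)=\sup\Big\{\P\big(o\br{wr}x\big):x\in\Z^d,\ \min_i\ell_i(x)\le-r\Big\}.
\]
There is no restriction here on the length $t(x)$ of the bridge.

\begin{proposition}\label{prop:gain}
For each $w\ge1$, $g_r(w)\to0$ as $r\to\infty$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $i$ and $\pi\in(0,1)$ such that, for infinitely many $r$, some site $x=x_r$ satisfies
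\[
\ell_i(x)\le-r,\qquad\P\big(o\br{wr}x\big)\ge\pi .
\]
We consider only these $r$. We will move sideways until a translate of this bridge is found, and show that the search costs less than the bridge gains.

\medskip
\noindent{\bf One trial:}
By Lemma \ref{lem:coord}(ii), choose $b\in\inte C$ with $[b]=3w$ and $\ell_i(b)\le\pi/4$. For an integer $K$ put $R=\lceil K(t(b)/\eta+4w)\rceil+1$. Since $R$ grows linearly in $K$, we can fix $K$ so that
\begin{equation}\label{eq:K}
(3R+1)(1-\pi)^K\le\tfrac14 .
\end{equation}
The points $b_j=jb+(K-j)t(b)v$, $1\le j\le K$, lie in $\inte C$ and all have the same level. Choose sites $y_j=rb_j+O(1)$ that all have the same level $\tau$. Define
\[
F=\bigcap_{j=1}^K\big\{o\br{\tau/\eta}y_j\big\},\qquad E_j=\big\{y_j\br{wr}y_j+x\big\}.
\]
For large $r$ these events depend only on the sites of the cylinder
\[
Z=\{z:0\le t(z)<\tau+t(x),\ [z]\le Rr\}.
\]
By Lemma \ref{lem:inside}, $\P(F)\to1$. For $j\ne j'$ we have $[y_j-y_{j'}]\ge3wr-O(1)>2wr$, so the $E_j$ are independent. Each has probability at least $\pi$.

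Let $J$ be the least $j$ for which $E_j$ occurs, with $J=\infty$ if there is none. Call the trial a \emph{success} if $F$ occurs and $J\le K$, and set
\[
\xi=\begin{cases}y_J+x,&\text{on success},\\ 3Rr\1,&\text{otherwise.}\end{cases}
\]
In both cases $o\to\xi$. The probability $f$ of failure is at most $(1-\pi)^K+o(1)$. Also $\ell_i(y_j)\le jr\pi/4+O(1)$ and $\E[J;J\le K]\le1/\pi$. By \eqref{eq:K},
\[
\E[\ell_i(\xi)]\le-r(1-f)+\frac r4+3Rrf+O(1)\le-\frac r2+o(r).
\]
Fix an $r$ large enough that the statements above hold and $\E[\ell_i(\xi)]<0$.

\medskip
\noindent{\bf Iteration:}
Put $X_0=o$ and $X_{k+1}=X_k+\xi_k$, where $\xi_k$ is the outcome of the trial in the environment seen from $X_k$. Then $X_k\in\mc C_o$, and the $k$th trial examines only $X_k+Z$.

These cylinders are pairwise disjoint. Indeed, let $k<k'$, and note that every trial raises the level. If one of the trials $k,\dots,k'-1$ succeeds, then $t(X_{k'})\ge t(X_k)+\tau+t(x)$. If they all fail, then $X_{k'}-X_k$ is a positive multiple of $3Rr\1$, so $[X_{k'}-X_k]>2Rr$.

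Each trial therefore uses unexplored sites, and the $\xi_k$ are i.i.d.\ copies of the bounded vector $\xi$. So $X_k/k\to\E[\xi]$ a.s., and $\E[\xi]\in C$ by \eqref{eq:upper}. This is impossible, because $\ell_i\ge0$ on $C$.
\end{proof}

\subsection{Waiting}
Proposition \ref{prop:gain} concerns bridges with prescribed endpoints. We also need to control a gain made anywhere in a long tube, and there are too many possible positions for a union bound. Instead we let the path travel alongside $v$ until the gain becomes available. Define
\[
W_m=\big\{o\br{Mr}v_m+Ar\1\big\},\qquad m\ge0 .
\]
The event $W_0$ is certain, since $A\le M$. For $\pi\in(0,1)$ put
\begin{equation}\label{eq:n}
n(r,\pi)=\inf\{m\ge1:\P(W_m)<\pi\}\in\{1,2,\dots\}\cup\{\infty\}.
\end{equation}
For $\alpha,\beta\in\Z^d$ and an integer $N\ge1$ let
\[
H_N(\alpha,\beta)=\bigcup_{0\le m,m'<N}\big\{\alpha+v_m\br{2Mr}\beta+v_{m'}\big\}.
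\]

\begin{lemma}\label{lem:wait}
Let $r\ge4$, $N\le n(r,\pi)$ and $\min_i\ell_i(\beta-\alpha)\le-(2A+2)r$. Then
\[
\P\big(H_N(\alpha,\beta)\big)\le\pi^{-2}g_r(5M).
\]
\end{lemma}
\begin{proof}
Write $H=H_N(\alpha,\beta)$ and $\alpha_0=\alpha-Ar\1$. On $H$, let $m_*$ be the \emph{largest} $m$ that occurs in the union for some $m'$. The event $H\cap\{m_*=m\}$ depends only on levels $\ge t(\alpha)+m$. The event $\alpha_0\br{Mr}\alpha+v_m$ depends only on lower levels. It is a translate of $W_m$, so its probability is at least $\pi$. Summing over $m$, we find that
\[
H'=\bigcup_{0\le m'<N}\big\{\alpha_0\br{3Mr}\beta+v_{m'}\big\}
\]
has probability at least $\pi\P(H)$.

On $H'$, let $m_*'$ be the \emph{smallest} $m'$ that occurs. The event $H'\cap\{m_*'=m'\}$ depends only on levels $<t(\beta)+m'$. It is therefore independent of the translate of $W_{N-1-m'}$ that starts at $\beta+v_{m'}$. That bridge ends at
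\[
\beta+v_{m'}+v_{N-1-m'}+Ar\1\le\beta_0:=\beta+v_{N-1}+(Ar+3)\1,
\]
and a free path of width at most $6$ continues it to $\beta_0$. Summing over $m'$ gives
\[
\P\big(\alpha_0\br{5Mr}\beta_0\big)\ge\pi^2\P(H).
\]
Finally, $\ell_i(\beta_0-\alpha_0)\le\ell_i(\beta-\alpha)+2Ar+4$, which is at most $-r$ for some $i$.
\end{proof}

The next lemma is where $p<1$ is used. It is important that its exponent does not depend on $M$ or $\pi$.

\begin{lemma}\label{lem:nbound}
For fixed $\pi$ and all large $r$, $n(r,\pi)\le q^{-Lr}$.
\end{lemma}
\begin{proof}
Put $\beta=Lr(e-e')+2e$. By \eqref{eq:const}, $\ell_1(\beta)\le-(2A+3)r+2\le-(2A+2)r$.

Starting from $v_m$, take the pair of steps $e,-e'$ a total of $Lr$ times, and then take the step $e$ twice. This sequence follows arrows precisely when $Lr$ specified sites at level $m+1$ belong to $\Omega_0$. It is then a bridge from $v_m$ to $\beta+v_m$, of width at most $Lr+2\le2Mr$. These events have probability $q^{Lr}$, and are independent for different $m$.

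With $N=\lceil q^{-Lr}\rceil$ we thus have $\P(H_N(o,\beta))\ge1-\exp(-1)$. For large $r$, Lemma \ref{lem:wait} and Proposition \ref{prop:gain} then force $n(r,\pi)<N$.
\end{proof}

\subsection{Bad legs}\label{sec:bad}
There are three ways for a leg to fall short of its quota. It may backtrack a long way, which is ruled out by tameness. It may make a gain, which is ruled out by Proposition \ref{prop:gain} and Lemma \ref{lem:wait}. Or it may cross a whole slab with little sideways displacement, which is ruled out by the definition \eqref{eq:n}.

\begin{proof}[Proof of Proposition \ref{prop:bad}]
In this proof $\lfloor z\rfloor_r$ and $\lceil z\rceil_r$ denote coordinatewise rounding of $z$ down and up to $r\Z^d$. Let
\[
Q^+=\{z\in\Z^d:-dBr\le t(z)\le n,\ [z]\le2Mr\},\qquad\mc N=r\Z^d\cap O_{R_0r},
\]
where $R_0=\lceil2\kappa M+dB\|v\|_\infty\rceil+B+3$. By \eqref{eq:kappa}, if $z\in Q^+$ and $|m-t(z)|\le dBr$, then $\|z-v_m\|_\infty\le(R_0-B-2)r$. This ensures that all the points $\alpha,\beta$ constructed below belong to $\mc N$.

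The cardinality $|\mc N|=(2R_0+1)^d$ does not depend on $r$. We may assume $\epsilon<1$. Take
\[
\pi=\frac{\epsilon}{2|\mc N|},\qquad n=n(r,\pi),
\]
with $r$ large enough for Lemma \ref{lem:nbound} to apply.

\medskip
\noindent{\bf Exceptional events:}
Consider the following four events.
\begin{enumerate}[(a)]
\item Some site of $Q^+$ is not $Br$-tame, or some site of $Q$ at level $0$ is not $r$-tame.
\item $H_n(\alpha,\beta)$ occurs for some $\alpha,\beta\in\mc N$ with $\min_i\ell_i(\beta-\alpha)\le-(2A+2)r$.
\item $\alpha\br{Mr}\beta+v_n$ for some $\alpha,\beta\in\mc N$ with $\min_i\ell_i(\beta+v_n-\alpha)\le-r$.
\item $\alpha\br{Mr}\alpha+v_n+Ar\1$ for some $\alpha\in\mc N$.
\end{enumerate}
By Lemma \ref{lem:nbound}, the probability of (a) is
\[
O\big((q^{-Lr}+r)\,r^{d-1}e^{-cBr}+r^{d-1}e^{-cr}\big),
\]
which tends to $0$ by the choice of $B$. The probabilities of (b) and (c) are at most $|\mc N|^2\pi^{-2}g_r(5M)$ and $|\mc N|^2g_r(M)$, and these tend to $0$ by Proposition \ref{prop:gain}. The probability of (d) is at most $|\mc N|\,\P(W_n)\le\epsilon/2$.

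For large $r$, the probability that any of (a)--(d) occurs is therefore at most $\epsilon$. Assume that none occurs, and consider a leg that starts in $Q$. We show that it is not bad. Its first site is $Br$-tame, so the whole leg lies in $Q^+$, and all of its sites are $Br$-tame.

\medskip
\noindent{\bf No large gains:}
We claim that if the leg visits $a$ and later $b$, then
\begin{equation}\label{eq:nogain}
\ell_i(b-a)>-Gr\quad\text{for every }i .
\end{equation}
Let $m$ and $m'$ be the elements of $\{0,\dots,n-1\}$ nearest to $t(a)$ and $t(b)$, and put
\[
\alpha=\lfloor a-v_m\rfloor_r-Br\1,\qquad\beta=\lceil b-v_{m'}\rceil_r+(B+1)r\1 .
\]
Go freely from $\alpha+v_m$ to $a$, follow the leg to $b$, and go freely to $\beta+v_{m'}$.

By tameness, each site $z$ of the leg from $a$ to $b$ satisfies
\[
t(a)-dBr\le t(z)\le t(b)+dBr .
\]
The extended path is therefore a bridge. Its width is at most $(2B+3)r+Mr+2\le2Mr$, so $H_n(\alpha,\beta)$ occurs. If $\ell_i(b-a)\le-Gr$, then
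\[
\ell_i(\beta-\alpha)\le-Gr+(2B+3)r+2\le-(2A+2)r,
\]
and (b) occurs. This proves \eqref{eq:nogain}.

\medskip
From now on let $a$ and $b$ be the first and last sites of the leg.

\medskip
\noindent{\bf Case I: a partial leg.}
By \eqref{eq:nogain}, $\ell(b-a)>-dGr$.

\medskip
\noindent{\bf Case II: a wide leg.}
For some $i$ we have $|\ell_i(b-a)|\ge Mr/2\ge(2dG+2)r$. By \eqref{eq:nogain} this $\ell_i(b-a)$ is positive, and
\[
\ell(b-a)\ge(2dG+2)r-(d-2)Gr\ge(dG+2)r .
\]

\noindent{\bf Case III: a full leg.}
Here $t(a)=0$, and $b$ is the first site of the leg at level $n$. Put $\alpha=\lfloor a\rfloor_r-r\1$. Since $a$ is $r$-tame, a free path from $\alpha$ to $a$ followed by the leg is a bridge. Its width is at most $2r+Mr/2+1$.

Suppose first that $\ell_i(b-a)\le-4r$ for some $i$. Extend the bridge freely to $\beta+v_n$, where $\beta=\lceil b-v_n\rceil_r$. The width stays at most $Mr$, and $\ell_i(\beta+v_n-\alpha)\le-4r+3r$. So (c) occurs, contrary to assumption.

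Thus $\ell_i(b-a)>-4r$ for all $i$. If the leg were bad, these $d-1$ numbers would sum to less than $r$, and so $[b-a]\le4dr$. By \eqref{eq:kappa} and the choice of $A$,
\[
b\le a+nv+4d\kappa r\1\le\alpha+v_n+Ar\1 .
\]
Extend the bridge freely to $\alpha+v_n+Ar\1$. Along the extension each $\ell_i(\cdot-\alpha)$ is non-decreasing and is at most $Ar+1$, so the width stays at most $Mr$. Then (d) occurs, again contrary to assumption.

In all three cases the leg meets its quota.
\end{proof}

\section{High density}\label{sec:high}
We now prove Theorem \ref{thm:high}. The notation of Section \ref{sec:round} is no longer in force. We write $m=d-1$, and $\1$ now denotes the all-ones vector of $\R^m$.

Let $\rho=-\log p$, and let $\Pi_0,\Pi_1,\dots$ be independent Poisson processes of intensity $\rho$ on $\R^m$. Construct the lower half of the environment by declaring that $(w,-j)\in\Omega_0$ exactly when $\Pi_j$ meets $w+[0,1)^m$. A \emph{layered chain of length $k$} in $[0,y]$ is a sequence $0\le z_0\le\dots\le z_{k-1}\le y$ with $z_j\in\Pi_j$. The following fact is known \cite{RD,FP}, and we include its short proof.

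\begin{lemma}\label{lem:layer}
The longest layered chain in $[0,y]$ has length distributed as $\mc L(\rho y_1\cdots y_m)$.
\end{lemma}
\begin{proof}
Let $U_0=[0,y]$. Let $U_{j+1}$ be the set of points of $[0,y]$ that exceed some point of $\Pi_j\cap U_j$ in every coordinate. The length in question is a.s.\ the number of $j\ge1$ with $U_j\ne\varnothing$.

If every $\Pi_j$ is replaced by $\Pi_0$, the same recursion computes the longest chain of $\Pi_0$ in $[0,y]$. In that case $U_1,\dots,U_j$ are found without examining $\Pi_0$ inside $U_j$. Given these sets, $\Pi_0\cap U_j$ is again a Poisson process. So $(U_j)$ has the same law in the two constructions.
\end{proof}

\begin{lemma}\label{lem:compare}
There are $q_0>0$ and $K<\infty$, depending only on $d$, with the following property. Let $q\le q_0$, let $n,k,J$ be positive integers, and let $x\in\{1,\dots,n\}^m$. Put $\nu=\lceil Knq^{1/m}\rceil$ and $S=(k+1)J+\nu$. Then
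\begin{align}
\P(D(x)\ge k)&\ge\P\Big(\mc L\big(\rho\textstyle\prod_ix_i\big)\ge k\Big),\label{eq:Dlow}\\
\P(D(x)\ge k)&\le2^{-\nu}+\binom{k+1+\lfloor\nu/J\rfloor}{k+1}\,\P\Big(\mc L\big(\rho\textstyle\prod_i(x_i+S)\big)\ge k\Big).\label{eq:Dup}
\end{align}
\end{lemma}
\begin{proof}
A layered chain in $[0,x]$ gives a path to $(x,-k)$ that takes the step $-e_d$ at the sites $(\lfloor z_j\rfloor,-j)$ and is otherwise free. With Lemma \ref{lem:layer}, this proves \eqref{eq:Dlow}.

For \eqref{eq:Dup}, consider a self-avoiding path from $o$ to $(x,-k)$ with $N$ steps in $\mc E_-$. It takes at most $n+N$ steps $e_i$ for each $i\le m$, and at most $N$ steps $e_d$. Its $N$ negative steps leave from distinct sites of $\Omega_0$. These sites are determined by the directions of the negative steps and by the numbers of positive steps of each kind between them. So the probability that such a path exists is at most
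\[
(dq)^N\binom{2N}N\binom{n+2N}N^m\le\Big(4d\,e^mq\,\big(\tfrac nN+2\big)^m\Big)^N .
\]
If $K$ is large and $q_0$ is small, this is at most $2^{-N}$ for all $N>\nu$. Outside an event of probability $2^{-\nu}$ we may therefore assume $N\le\nu$.

For $0\le j<k$, let $(w_j,-j)$ be the site from which the path first steps to height $-j-1$, and choose $z_j\in\Pi_j\cap(w_j+[0,1)^m)$. Put $z_{-1}=0$ and $z_k=x$. These $k$ sites cut the path into $k+1$ pieces. Let $N_0,\dots,N_k$ be the numbers of negative steps in the pieces. Then
\[
z_j\ge z_{j-1}-(N_j+1)\1\ge z_{j-1}-s_j\1,\qquad\text{where }s_j=J\big(1+\lfloor N_j/J\rfloor\big).
\]
Put $S_j=s_0+\dots+s_j$, so that $S_k\le S$. The points $z_j+S_j\1$, $0\le j<k$, form a layered chain in $[0,x+S\1]$ for the translated processes $\Pi_j+S_j\1$.

The binomial coefficient in \eqref{eq:Dup} bounds the number of possible sequences $(s_j)$. For each fixed sequence, the translated processes are again independent Poisson processes. A union bound and Lemma \ref{lem:layer} complete the proof.
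\end{proof}

We need two facts about $\mc L$. The first follows from \cite{BW}, Talagrand's concentration inequality for configuration functions \cite[Section 7.1]{Tal}, and the Poisson tail bound. For each $\epsilon>0$ there is a $c_\epsilon>0$ such that
\begin{equation}\label{eq:tal}
\P\big(\mc L(a)\ge(1+\epsilon)c_ma^{1/m}\big)\le\exp(-c_\epsilon a^{1/m})\quad\text{for all large }a .
\end{equation}
The second is the theorem of Baik, Deift and Johansson \cite{BDJ}: when $m=2$, $a^{-1/6}(\mc L(a)-2\sqrt a)$ converges in law to the GUE Tracy--Widom distribution as $a\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:high}]
After rescaling by an integer we may assume $u\le\1$. Let $x=\lfloor nu\rfloor$.

For (I), put $h=c_m(qu_1\cdots u_m)^{1/m}$, and let $n\to\infty$ with $q$ fixed and small. If $0<z<h$, then \eqref{eq:Dlow} and $\rho\ge q$ give $\P(D(x)\ge\lceil nz\rceil)\to1$. By \eqref{eq:upper}, $(u,-z)\in C$. Hence $\zeta_p(u)\ge h$.

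Now fix $\epsilon>0$, and take $k=\lceil(1+2\epsilon)hn\rceil$ and $J=\lceil q^{-1/(2m)}\rceil$. Then $\limsup_nS/n=O(q^{1/(2m)})$, and $\rho/q\to1$ as $q\to0$. For small $q$ and large $n$, \eqref{eq:tal} bounds the last probability in \eqref{eq:Dup} by $\exp(-c'q^{1/m}n)$, where $c'>0$ depends only on $d,u,\epsilon$. The logarithm of the binomial coefficient is $O(q^{1/m}nJ^{-1}\log J)$. So $\P(D(x)\ge k)\to0$ when $q$ is small enough.

By \eqref{eq:lower}, $(u,-(1+2\epsilon)h)\notin\inte C$. Since $C$ is convex and $(u,1)\in\inte C$, it follows that $\zeta_p(u)\le(1+2\epsilon)h$.

For (II), note that $\nu$ is of order $\sqrt a$ and tends to infinity. Fix $s\in\R$, and take $k=\lceil2\sqrt a+sa^{1/6}\rceil$ and $J=\nu+1$. The binomial coefficient in \eqref{eq:Dup} is then $1$, and $S=O(\nu^2)$. Each of the two arguments $a'$ of $\mc L$ in Lemma \ref{lem:compare} satisfies
\[
\sqrt{a'}-\sqrt a=O(q^{1/2}\nu^2)=O\big((nq^{4/5})^{5/3}a^{1/6}\big)=o(a^{1/6}).
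\]
By \cite{BDJ}, the right-hand sides of \eqref{eq:Dlow} and \eqref{eq:Dup} both converge to the Tracy--Widom probability of $[s,\infty)$.
\end{proof}

\end{document}
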